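\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\op}{{\rm op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimax confidence sets in low-rank regression with fixed design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider trace regression with a fixed design and an unknown $d_1\times d_2$ matrix of rank at most $r$, with no condition on its singular values. We determine the minimax length of confidence intervals for every linear functional, up to a power of $\log d$, where $d=\min(d_1,d_2)$. The result holds for every design with restricted isometry and well-conditioned rows when $r\gtrsim\log^2d$, and for typical Gaussian designs for all $r\ge2$. With $n\ll d_1d_2$ observations and noise level $\sigma$, the rate for one entry is $\sigma r\sqrt{d_1d_2}/n$. A confidence ball of the $\chi^2$-size $\sigma\sqrt{q/n}$ for a group of $q$ entries exists if and only if $qn\gtrsim r^2d_1d_2$, again up to logarithms. The lower bound applies to arbitrary designs. It comes from showing that random low-rank matrices can imitate any matrix in a Frobenius ball of radius about $r\sigma/\sqrt n$. The upper bound improves on the dual norm bound for de-sparsified estimators by polynomial factors.
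\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be given $d_1\times d_2$ matrices and suppose we observe
\begin{equation}\label{model}
Y_i=\ip{X_i}{B^0}+\sigma_0\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
with independent standard normal $\epsilon_i$. The unknown matrix $B^0$ has rank at most $r$, and the unknown noise level $\sigma_0$ is at most $\sigma$. The case of interest is $n<d_1d_2$. We ask how small a confidence set for a linear functional $\ip{A}{B^0}$, or for a group of entries of $B^0$, can be. Coverage is required for the design at hand and for all $B^0$ of rank at most $r$.

For sparse vectors the standard tool is de-sparsifying \cite{ZZ,GBRD,JM}, and groups are treated in \cite{MZ,GS}. Van de Geer and Stucky \cite{GS} obtain a $\chi^2$-pivot and extend their construction to an arbitrary sparsity-inducing norm. The remainder is then bounded by the dual norm inequality. This leaves two questions: how large the resulting sets are, and whether the remainder reflects the problem or only the method. For the $\ell_1$-norm and a random design with unknown covariance, \cite{CG} shows that the remainder cannot be avoided, and \cite{XH} studies general functionals. Convex parameter sets are covered by \cite{Donoho}. We address both questions for low rank, the structure induced by the nuclear norm.

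The dual norm argument for the nuclear norm is carried out in \cite{CLR}. It gives a normal limit when $r(d_1+d_2)=o(\sqrt n)$, which forces $n>d_1d_2$. Normal limits with fewer observations are obtained in \cite{CK,Xia,CFMY,XY,CHLZ}. These papers average over a random design, and all but the first assume that the non-zero singular values are large. Weak signals are studied in \cite{Zhu,AWZ} for panel regression, and in \cite{CHLZ} through lower bounds in a varying coefficient model. Confidence sets for the whole matrix are the subject of \cite{CN}. We know of no earlier matching bounds for functionals in model (\ref{model}) with a fixed design.

Our main result, Theorem \ref{main}, gives the minimax length for every $A$ and every regular design, up to logarithms once $r\gtrsim\log^2d$. For a typical Gaussian design it takes the form
\begin{equation}\label{gaussrate}
\rho_{\rm G}(A):=\sigma\biggl\{\frac{r\|A\|_F}{\sqrt n}+\frac{r\sqrt{d_1d_2}}{n}\,\|A\|_{(r)}\biggr\},
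\end{equation}
and it then holds for all $r\ge2$. Here $\|A\|_{(r)}$ is the Euclidean norm of the $r$ largest singular values of $A$. The usual remainder bound is of order $\sigma r(d_1+d_2)\|A\|_F/n$. Compared with it, the sum of the dimensions is replaced by their geometric mean, and only $r$ singular values of $A$ enter the second term. The second term does not go away, however. For \emph{no} normalized design with $n\ll d_1d_2$ can most entries have intervals of length of order $\sigma/\sqrt n$, provided $r\gtrsim\log^2d$ (Corollary \ref{entries}).

The lower bound uses moment matching, a method that goes back to \cite{LNS,CL}. We match the amplitudes of random rank-one matrices and control the error with iterated Stein kernels. The construction of such kernels from a Poincar\'e inequality is due to \cite{CFP,Fathi}; see also \cite{LZ}. The upper bound starts from the familiar exchangeability of the parameter and a posterior draw. We then prove a self-bounding inequality for the moments of their difference.

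Section \ref{main.section} states the main result. Sections \ref{lower.section} and \ref{upper.section} give the lower and the upper bound under weaker conditions. Section \ref{examples.section} applies them to entries, groups and Gaussian designs, and Section \ref{estimator.section} presents an explicit estimator. Section \ref{discussion.section} discusses what is left open. All proofs are collected in Section \ref{proofs.section}.

\subsection{Notation}

We put $d:=\min(d_1,d_2)$, $l_d:=\log_2(2d)$ and $\tau:=\sigma/\sqrt n$, and we assume $d\ge4$ and $1\le r\le d$. The singular values of a matrix $A$ are $s_1(A)\ge s_2(A)\ge\cdots$, with $s_j=0$ for $j>d$. Its operator, Frobenius and nuclear norms are $\|A\|_\op$, $\|A\|_F$ and $\|A\|_*$. We set $\ip AB:={\rm trace}(A^TB)$ and $\|A\|_{(k)}^2:=\sum_{j\le k}s_j^2(A)$. Thus $|\ip AB|\le\|A\|_{(k)}\|B\|_F$ when $\rank B\le k$.

For $z\in\R^n$ let $\|z\|_n^2:=z^Tz/n$. The design is the non-zero linear map $XB:=(\ip{X_i}B)_{i\le n}$, with adjoint $X^*$ and Gram operator $\hat\Sigma:=X^*X/n$. The largest and the smallest non-zero eigenvalues of $\hat\Sigma$ are $\kappa$ and $\kappa_-$. We write $P$ for the orthogonal projection on the span of the $X_i$, and $A_\perp:=A-PA$. The total variation distance between the laws of two random vectors is $\TV(\cdot,\cdot)$.

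\section{Confidence intervals for $\ip A{B^0}$}\label{main.section}

\subsection{The setup}

A confidence set is \emph{honest} if it covers with probability at least $0.95$ whenever $\rank B^0\le r$ and $0<\sigma_0\le\sigma$. We let $\ell(A)$ be the infimum, over honest sets for $\ip A{B^0}$, of the largest expected diameter over this parameter set. For a group $J$ of entries, $\ell(J)$ is defined in the same way with the Euclidean diameter. Both quantities depend on $X$.

\begin{definition}\label{regular}
Let
\[
\phi:=\min\{\|XH\|_n:\|H\|_F=1,\ \|H\|_*\le200\sqrt r\},\qquad
\Lambda_k:=\max\{\|XH\|_n:\|H\|_F=1,\ \rank H\le k\}.
\]
The design is \emph{$K$-regular} if $\phi\ge1/K$, $\Lambda_r\le K$ and $\kappa\le K\kappa_-$.
\end{definition}

The restricted eigenvalue $\phi$ plays the part of the compatibility constant. The first two conditions follow from restricted isometry at a rank proportional to $r$ (see Subsection \ref{examples.proofs}). The third holds, for example, when the $X_i$ are orthogonal and of equal norm. Since $\phi\le\Lambda_1\le\Lambda_r$, taking the trace of $\hat\Sigma$ shows that $\kappa\asymp d_1d_2/\rank X$ for a regular design.

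\subsection{The main result}

Let $v(A):=\ip A{\hat\Sigma^+A}^{1/2}$, with $\hat\Sigma^+$ the pseudo-inverse, and define
\[
\rho(A):=\tau\Bigl\{v(A)+r\|A_\perp\|_F+r\sqrt\kappa\,\|A_\perp\|_{(r)}\Bigr\}.
\]
The first term is the least squares standard error for the part of $A$ that the design measures directly. The other two are the price of recovering the rest from the rank constraint.

\begin{theorem}\label{main}
Let the design be $K$-regular. There are constants $c,C>0$, depending only on $K$, such that the following holds for every $A$.

(i) $\ell(A)\le C\sqrt{\log d}\;\rho(A)$.

(ii) $\ell(A)\ge c\,N^{-7/2}d^{-2/N}\rho(A)$ for every integer $N\ge2$ with $2N^2\le r$.

In particular, if $r\ge2\lceil\log d\rceil^2$, then $\ell(A)$ equals $\rho(A)$ up to a factor of order $(\log d)^{7/2}$.
\end{theorem}

For smaller ranks, part (ii) loses a factor $d^{O(1/\sqrt r)}$. Theorem \ref{gauss} removes this loss for Gaussian designs.

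\section{Lower bounds for arbitrary designs}\label{lower.section}

In this section $N\ge2$ is an integer with $2N^2\le r$. The first result says that a low-rank model can imitate a matrix of full rank, provided its Frobenius norm is at most about $r$ noise units.

\begin{theorem}\label{imitate}
Let $\Phi:\R^{d_1\times d_2}\to\R^m$ be linear with $\|\Phi(uv^T)\|_2\le b\|u\|_2\|v\|_2$ for all $u,v$, and let $\epsilon\sim{\cal N}_m(0,I)$. Suppose that
\[
\|F\|_F\le\frac{r}{320\,b\,N^{7/2}d^{2/N}}.
\]
Then there are random matrices $B_0,B_1$ of rank at most $r/2$, independent of $\epsilon$, such that
\[
\TV(\Phi B_1+\epsilon,\ \Phi B_0+\Phi F+\epsilon)\le1/16.
\]
\end{theorem}

The vectors $\Phi B_0$ and $\Phi B_1$ may be far from Gaussian and easy to detect. The theorem only asserts that their noisy versions look alike after a shift. It leads to a lower bound in terms of a modulus of continuity. Define
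\[
\gamma:=\frac{r\tau}{500\,\Lambda_1N^{7/2}d^{2/N}}.
\]

\begin{theorem}\label{lower}
For every design and every $A$,
\[
\ell(A)\ge\frac1{11}\sup\Bigl\{\ip A{L+F}:\ \rank L\le r/2,\ \|F\|_F\le\gamma,\ \|X(L+F)\|_n\le\tau\Bigr\}.
\]
This remains true when it is known that $\sigma_0=\sigma$.
\end{theorem}

\section{An upper bound under restricted eigenvalues}\label{upper.section}

\begin{theorem}\label{upper}
Suppose that $\phi>0$. There is a universal constant $C$ with the following properties.

(i) For every $A$ and every $z\in\R^n$, with $W:=A-X^*z/n$,
\[
\ell(A)\le C\tau\biggl\{\|z\|_n+\frac{r\sqrt{l_d}}{\phi}\Bigl(\|W\|_F+\frac{\sqrt\kappa}{\phi}\|W\|_{(r)}\Bigr)\biggr\}.
\]
(ii) For every group $J$ of $q$ entries,
\[
\ell(J)\le\frac{C\tau}{\phi}\Bigl(\sqrt q+\frac{r\sqrt{\kappa l_d}}{\phi}\Bigr).
\]
In both cases there is an estimator whose root mean squared error obeys the same bound.
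\end{theorem}

The one-step estimator $\ip A{\hat B}+z^T(Y-X\hat B)/n$ has remainder $\ip W{\hat B-B^0}$. The dual norm inequality bounds it by $\|W\|_\op\|\hat B-B^0\|_*$, which is of order $\tau r\sqrt{d_1+d_2}\,\|W\|_\op$ for a rate-optimal $\hat B$. Part (i) replaces $\sqrt{d_1+d_2}\,\|W\|_\op$ by $\|W\|_F+\sqrt\kappa\|W\|_{(r)}$. In part (ii) the second term does not grow with the size of the group. The estimator is a limit of averages of Bayes estimators and is not explicit.

\section{Entries, groups and Gaussian designs}\label{examples.section}

Let $E_{jk}$ be the matrix with a one in position $(j,k)$ and zeros elsewhere, and let $h_{jk}:=\|PE_{jk}\|_F^2$ be its leverage.

\begin{corollary}\label{entries}
Let $N\ge2$ and $2N^2\le r$. For every design,
$\ell(E_{jk})\ge(\gamma/11)\sqrt{(1-h_{jk})/h_{jk}}$.
If $n\le d_1d_2/4$, then at least half of the entries satisfy
\[
\ell(E_{jk})\ge\frac{1}{11000\,\Lambda_1N^{7/2}d^{2/N}}\cdot\frac{\sigma r\sqrt{d_1d_2}}{n}.
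\]
For a $K$-regular design, $\rho(E_{jk})\asymp\tau\bigl(1+r\sqrt{(1-h_{jk})/h_{jk}}\,\bigr)$, with constants depending only on $K$.
\end{corollary}

\begin{corollary}\label{groups}
Let the design be $K$-regular, let $r\ge2\lceil\log d\rceil^2$, and let $J$ be a group of $q$ entries, at least one of which has leverage at most $1/2$. Then, with $c,C$ depending only on $K$,
\[
c\tau\,\frac{r\sqrt\kappa}{(\log d)^{7/2}}\le\ell(J)\le C\tau\bigl(\sqrt q+r\sqrt{\kappa\log d}\,\bigr).
\]
If $J$ lies in at most $r$ rows or at most $r$ columns, then also $\ell(J)\ge c\tau\sqrt q$.
\end{corollary}

The leverage condition holds for all entries when $\kappa\ge2K^3$. So a confidence ball of the $\chi^2$-size $\tau\sqrt q$ exists if $q\ge r^2\kappa\log d$, and it does not exist if $q=o(r^2\kappa/\log^7d)$.

When $\kappa$ is bounded we need no condition on $\kappa_-$. The rank constraint is then worth as much as a Gaussian prior with standard deviation $r\tau$ on each entry.

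\begin{corollary}\label{ridge}
Suppose that $\phi\ge1/K$ and $\kappa\le K$. Then the conclusions of Theorem \ref{main} hold with $\rho(A)$ replaced by $\tau\ip A{(\hat\Sigma+r^{-2}I)^{-1}A}^{1/2}$.
\end{corollary}

\begin{theorem}\label{gauss}
There are universal constants $c,C,C_0>0$ such that the following holds. Let $r\ge2$ and $C_0r(d_1+d_2)\le n\le d_1d_2/4$, and let the $X_i$ have independent standard normal entries. For every $A$, with probability at least $0.9$ the realized design satisfies
\[
c\,(\log d)^{-7/2}\rho_{\rm G}(A)\le\ell(A)\le C\sqrt{\log d}\;\rho_{\rm G}(A),
\]
where $\rho_{\rm G}$ is given in (\ref{gaussrate}).
\end{theorem}

This does not contradict the normal limit in \cite{CK}. There the coverage is averaged over a design with known law, whereas here it must hold for the realized design.

{\bf Asymptotics.} We ignore logarithms and take $\sigma=1$. For one entry the rate is $r\sqrt{d_1d_2}/n$, which is below the dual norm bound $r(d_1+d_2)/n$ when the matrix is far from square. Now let $d_1=d_2=d$ and consider the sum of $k\ge r$ diagonal entries. The rate is $r\sqrt{k/n}+r^{3/2}d/n$. The dual norm bound is $r\sqrt{d/n}$ for the plug-in estimator ($z=0$) and $\sqrt k\,rd/n$ for the one-step estimator with $z=XA$. With $r=2$, $n=d^{3/2}$ and $k=d^{1/2}$, both bounds are $d^{-1/4}$, while the minimax rate is $d^{-1/2}$. For the trace, $k=d$, the plug-in estimator cannot be improved.

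\section{A blockwise de-sparsified estimator}\label{estimator.section}

For nearly square matrices and sufficiently isometric designs, a simple construction attains the rate. Let $\hat B$ be any initial estimator of rank at most $r$, and de-sparsify it:
\[
\tilde B:=\hat B+X^*(Y-X\hat B)/n.
\]
Fix $z\in\R^n$ and let $W:=A-X^*z/n$. Let the columns of $U_l$ and $V_l$ be the left and right singular vectors of $W$ with indices $2^l\le j<2^{l+1}$. Write $[M]_r$ for a best approximation of $M$ of rank at most $r$. We truncate each block of $\tilde B$ separately:
\[
\hat\psi:=z^TY/n+\sum_{l\ge0}\bigl\langle U_l^TWV_l,\ [U_l^T\tilde BV_l]_r\bigr\rangle.
\]
Let $\delta$ be the largest value of $|\ip Z{(\hat\Sigma-I)H}|$ over $Z,H$ of rank at most $2r$ and unit Frobenius norm.

\begin{theorem}\label{explicit}
For every design,
\[
|\hat\psi-\ip A{B^0}|\le\zeta+2l_d\,\delta\,\|W\|_{(2r)}\|\hat B-B^0\|_F,
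\]
where $\zeta\ge0$ is a random variable with $\EE\zeta\le\tau\bigl(\|z\|_n+34\Lambda_1r\sqrt{l_d}\,\|W\|_F\bigr)$.
\end{theorem}

{\bf Asymptotics.} For Gaussian designs, $\delta$ is of order $\sqrt{r(d_1+d_2)/n}$. The matrix Lasso, truncated to rank $r$, has Frobenius error of order $\tau\sqrt{r(d_1+d_2)}$; see \cite{CP}. With $z=0$ and $d_1\asymp d_2$, the estimator $\hat\psi$ therefore attains $\rho_{\rm G}(A)\log d$ in polynomial time.

\section{Discussion}\label{discussion.section}

For low-rank matrices, the remainder of the de-sparsified estimator is partly due to the method and partly intrinsic. The intrinsic part has two sources. A low-rank matrix can imitate a dense perturbation of size $r\tau$. That perturbation can in turn hide a low-rank change of size $r\tau\sqrt\kappa$, because the design sees only a fraction $1/\kappa$ of its squared norm. So a pivot normalized by $\sqrt n$, as in \cite{GS}, is in general not available for single entries. Intervals of that length need an extra assumption, such as large singular values or a known design law.

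Several questions remain. The logarithmic factors are probably not sharp. For non-Gaussian designs of small rank our lower bound loses a power of $d$, and for $r<8$ it gives nothing. The two bounds need not match when $\kappa$ and $\kappa/\kappa_-$ are both large. Matrix completion is covered by Theorem \ref{lower} but not by Theorem \ref{upper}, since $\phi=0$ there. Finally, we do not know whether the rate $\sigma r\sqrt{d_1d_2}/n$ can be attained in polynomial time when $d_1\ll d_2$.

\section{Proofs}\label{proofs.section}

Except in the proof of Theorem \ref{gauss}, we divide $Y$ by $\sigma$, $B^0$ by $\tau$, and $X$ and $z$ by $\sqrt n$. Then $\sigma=\tau=1$, $\hat\Sigma=X^*X$, and $\|\cdot\|_n$ becomes the Euclidean norm $\|\cdot\|_2$.

We use the following inequality, valid for every matrix $W$ and integer $k_0\ge1$:
\begin{equation}\label{shell}
\sum_{l\ge0}\sqrt{2^lk_0}\;s_{2^lk_0}(W)\le\sqrt{2l_d}\,\|W\|_F.
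\end{equation}
Indeed, at most $l_d$ terms are non-zero, and their squares sum to at most $2\|W\|_F^2$ because the singular values decrease.

\subsection{Proof of the main result in Section \ref{main.section}}

{\bf Proof of Theorem \ref{main}.} For (i), apply Theorem \ref{upper} with $z=X\hat\Sigma^+A$. Then $\|z\|_2=v(A)$ and $W=A_\perp$.

For (ii), let $\theta:=N^{-7/2}d^{-2/N}\le1$. Regularity gives $\gamma\ge cr\theta$ and $\kappa_-\ge\kappa/K\ge K^{-3}$. We make three choices in Theorem \ref{lower}, one for each non-zero term of $\rho(A)$.

First take $L=0$ and $F=t\hat\Sigma^+A/v(A)$, with $t=\min(1,\gamma\sqrt{\kappa_-})\ge c\theta$. Then $\|XF\|_2=t$, $\|F\|_F\le t/\sqrt{\kappa_-}\le\gamma$ and $\ip AF=tv(A)$.

Next take $L=0$ and $F=\gamma A_\perp/\|A_\perp\|_F$. Then $XF=0$ and $\ip AF=\gamma\|A_\perp\|_F$.

Finally take $L$ proportional to $[A_\perp]_{\lfloor r/2\rfloor}$, with $\|L\|_F=\gamma\sqrt{\kappa_-}/K$, and take $F=-PL$. Then $X(L+F)=0$ and $\|F\|_F\le\|XL\|_2/\sqrt{\kappa_-}\le\gamma$. Moreover,
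\[
\ip A{L+F}=\ip{A_\perp}L=\|L\|_F\|A_\perp\|_{(\lfloor r/2\rfloor)}\ge c\,\theta r\sqrt\kappa\,\|A_\perp\|_{(r)}.
\]
The largest of the three values is at least $c\theta\rho(A)$. \hfill$\square$

\subsection{Proofs of the lower bounds in Section \ref{lower.section}}

We first construct amplitudes whose sum changes while their higher power sums stay fixed. Put $t_N:=1/(4N)$.

\begin{lemma}\label{amplitudes}
Let $N\ge2$. There are smooth functions $a_1,\ldots,a_N:[0,t_N]\to(-1,1)$ such that $\sum_ia_i(t)=t$, the sums $\sum_ia_i(t)^j$ do not depend on $t$ for $2\le j\le N$, and $\sum_i\int_0^{t_N}|a_i'(t)|\,dt\le2N$.
\end{lemma}

{\bf Proof.} Let $T_N$ be the Chebyshev polynomial and $\mathsf Sp(x):=(p(x)-p(0))/x$. Define
\[
p_t:=\sum_{j=0}^N\frac{(-t)^j}{j!}\,\mathsf S^jT_N.
\]
For $p$ of degree at most $N$ we have $\|\mathsf Sp\|_\infty\le2N\|p\|_\infty$ on $[-1,1]$. For $|x|\ge1/2$ this is immediate, as $4\le2N$. For $|x|\le1/2$ it follows from the mean value theorem and Bernstein's inequality $|p'(x)|\le N\|p\|_\infty/\sqrt{1-x^2}$. Hence $\|p_t-T_N\|_\infty\le e^{2Nt}-1<1$ for $0\le t\le t_N$. So $p_t$ alternates in sign at the $N+1$ extrema of $T_N$. It therefore has $N$ simple roots $a_1(t)<\cdots<a_N(t)$ in $(-1,1)$, and they depend smoothly on $t$.

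The polynomial $p_t$ is the polynomial part of the Laurent series of $T_N(x)e^{-t/x}$. Thus, as $x\to\infty$,
\[
\prod_i\frac{1-a_i(t)/x}{1-a_i(0)/x}=\frac{p_t(x)}{T_N(x)}=e^{-t/x}+O(x^{-N-1}).
\]
Take logarithms and compare the coefficients of $x^{-1},\ldots,x^{-N}$. Since $\sum_ia_i(0)=0$, this gives the claims about the power sums.

For fixed $x$, the map $t\mapsto p_t(x)$ is a polynomial of degree exactly $N$. So at most $N$ pairs $(i,t)$ satisfy $a_i(t)=x$. The total variation of the $a_i$ is the integral of this count over $x\in(-1,1)$, which is at most $2N$. \hfill$\square$

In the next two lemmas $g\sim{\cal N}_k(0,I)$ and $\xi=\Psi(g)$, where $\Psi:\R^k\to\R^m$ is bounded and $\lambda$-Lipschitz. Tensors carry the Euclidean norm of their entries.

\begin{lemma}\label{stein}
There are random tensors $\Theta_j=\Theta_j(g)$ of order $j$, with $\Theta_1=\xi$ and $\EE\|\Theta_j\|^2\le k\lambda^{2j}$ for $j\ge2$, such that the following holds. For every $a\in\R$ and every smooth $f:\R^m\to\R$ with bounded derivatives of all orders,
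\[
\EE\ip\xi{\nabla f(a\xi)}=\sum_{j=1}^Na^{j-1}\ip{\EE\Theta_j}{\EE\nabla^jf(a\xi)}+a^N\,\EE\ip{\Theta_{N+1}}{\nabla^{N+1}f(a\xi)}.
\]
\end{lemma}

{\bf Proof.} Let $u(g)$ be square integrable. The Gaussian Poincar\'e inequality gives
$|{\rm Cov}(u,h)|^2\le{\rm Var}(u)\,\EE\|\nabla h\|_2^2$
for Lipschitz $h$. By the Riesz representation theorem there is a vector field $V_u$ with $\EE\|V_u\|_2^2\le{\rm Var}(u)$ and ${\rm Cov}(u,h)=\EE\ip{V_u}{\nabla h}$ for all such $h$.

Given $\Theta_j$, define $(\Theta_{j+1})_{I,\cdot}:=\Psi'(g)V_{(\Theta_j)_I}(g)$ for each multi-index $I$, where $\Psi'$ is the Jacobian. Take $h=(\partial_If)(a\Psi)$ and sum over $I$ to get
\[
\EE\ip{\Theta_j}{\nabla^jf(a\xi)}=\ip{\EE\Theta_j}{\EE\nabla^jf(a\xi)}+a\,\EE\ip{\Theta_{j+1}}{\nabla^{j+1}f(a\xi)}.
\]
Iterating gives the expansion. We also have $\EE\|\Theta_{j+1}\|^2\le\lambda^2\EE\|\Theta_j-\EE\Theta_j\|^2$. The moment bound follows, because $\EE\|\xi-\EE\xi\|_2^2\le\EE\|\Psi'\|_F^2\le k\lambda^2$. \hfill$\square$

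\begin{lemma}\label{shift}
Let $\xi_1,\ldots,\xi_N$ be independent copies of $\xi$, independent of $\epsilon\sim{\cal N}_m(0,I)$. Then
\[
\TV\Bigl(\sum_ia_i(t_N)\xi_i+\epsilon,\ \sum_ia_i(0)\xi_i+t_N\EE\xi+\epsilon\Bigr)\le N\sqrt k\,\bigl(\lambda\sqrt{N+1}\bigr)^{N+1}.
\]
\end{lemma}

{\bf Proof.} Fix a Borel set $E$ and let $f(x):=\PP(x+\epsilon\in E)$. For $j\ge1$ we have $\nabla^jf(x)=\EE[(1_E(x+\epsilon)-\frac12){\rm He}_j(\epsilon)]$, where ${\rm He}_j$ is the Hermite tensor. Since $\EE\ip S{{\rm He}_j(\epsilon)}^2\le j!\,\|S\|^2$ for every tensor $S$, it follows that $\|\nabla^jf(x)\|\le\sqrt{j!}/2$.

Let $U_t:=\sum_ia_i(t)\xi_i-t\EE\xi$. Then
\[
\frac d{dt}\EE f(U_t)=\sum_ia_i'\,\EE\ip{\xi_i}{\nabla f(U_t)}-\ip{\EE\xi}{\EE\nabla f(U_t)}.
\]
Apply Lemma \ref{stein} to each $\xi_i$, conditionally on the others. For $j\le N$, the term $\ip{\EE\Theta_j}{\EE\nabla^jf(U_t)}$ receives the coefficient $\sum_ia_i'a_i^{j-1}$. By Lemma \ref{amplitudes} this coefficient is $1$ for $j=1$ and $0$ otherwise. So only the remainders survive, and
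\[
\Bigl|\frac d{dt}\EE f(U_t)\Bigr|\le\sum_i|a_i'(t)|\,\sqrt k\,\lambda^{N+1}\sqrt{(N+1)!}\,/2.
\]
Integrate over $[0,t_N]$ and use $(N+1)!\le(N+1)^{N+1}$. \hfill$\square$

{\bf Proof of Theorem \ref{imitate}.} Let $G=USV^T$ be a singular value decomposition of a matrix of rank $k\ge1$, with $S$ of size $k\times k$. Let $\pi$ be the projection of $\R^k$ on the ball of radius $\sqrt k$. Then $\EE\pi(g)\pi(g)^T=c_kI$, where
\[
c_k=1-\frac{\EE\bigl|\|g\|_2^2-k\bigr|}{2k}\ge1-\frac1{\sqrt{2k}}\ge\frac14.
\]
The random matrix $H_G(g):=c_k^{-1}US\pi(g)\pi(g)^TV^T$ has rank at most one and mean $G$. The map $\pi$ is $1$-Lipschitz and has norm at most $\sqrt k$. Changing the two factors $\pi(g)$ one at a time shows that $g\mapsto\Phi H_G(g)$ is Lipschitz with constant $8b\sqrt k\,\|G\|_\op$.

Put $Q:=d^{1/N}$ and write $F=\sum_{l=1}^NF_l$. Here $F_l$ collects the singular components with indices $Q^{l-1}\le j<Q^l$, and the index $d$ goes to $F_N$. We drop the zero terms. Since $s_j(F)\le\|F\|_F/\sqrt j$, we have $\sqrt{\rank F_l}\,\|F_l\|_\op\le\sqrt Q\,\|F\|_F$.

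Let $M:=\lfloor r/(2N^2)\rfloor\ge r/(4N^2)$ and $G_l:=F_l/(Mt_N)$. The Lipschitz constant of $\Phi H_{G_l}$ is at most
\[
\lambda:=\frac{32\,bN\sqrt Q\,\|F\|_F}{M}\le\frac{0.4\,d^{-3/(2N)}}{\sqrt N}\le\frac{d^{-3/(2N)}}{2\sqrt{N+1}}.
\]
Take independent copies $H_{l,u,i}$ of $H_{G_l}$ for $u\le M$ and $i\le N$, and set
\[
B_0:=\sum_{l,u,i}a_i(0)H_{l,u,i},\qquad B_1:=\sum_{l,u,i}a_i(t_N)H_{l,u,i}.
\]
Both have rank at most $N^2M\le r/2$. Now change the amplitudes for one pair $(l,u)$ at a time. Adding an independent vector does not increase total variation. So by Lemma \ref{shift}, each change amounts to a shift by $\Phi F_l/M$, up to an error of at most $N\sqrt d\cdot2^{-N-1}d^{-3/2}\le N/(8d)$. The shifts add up to $\Phi F$. The errors add up to at most $N^2M/(8d)\le1/16$. \hfill$\square$

{\bf Proof of Theorem \ref{lower}.} Let $A\ne0$ and $t:=\|A\|_\op/\Lambda_1$. Let ${\cal C}$ be an honest set, which we may take to be a closed interval, and let $\ell$ be its largest expected length. We use $\sigma_0=1$ throughout. Two standard normal laws whose means are at distance at most one have total variation distance at most $0.39$.

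First compare $B=0$ with $B=uv^T/\Lambda_1$, where $u,v$ are top singular vectors of $A$. Under $B=0$, the set ${\cal C}$ contains both $0$ and $t$ with probability at least $0.9-0.39$. Hence $\ell\ge t/2$.

Now let $L,F$ be as in the supremum and put $\Delta:=\ip A{L+F}$. To control the fluctuations of the functional under the priors, we treat it as one more observation. Apply Theorem \ref{imitate} to $\Phi B:=(XB,\ip AB/t)$, for which we can take $b=\sqrt2\Lambda_1$. This is allowed because $320\sqrt2<500$. With an independent standard normal $\eta$, set
\[
(Y^{(0)},\psi_0):=(XB_0+\epsilon,\ \ip A{B_0}+t\eta),\qquad
(Y^{(1)},\psi_1):=(X(B_1+L)+\epsilon,\ \ip A{B_1+L}+t\eta).
\]
The second pair is within total variation distance $1/16$ of $(Y^{(0)}+X(L+F),\psi_0+\Delta)$. It is therefore within $1/16+0.39$ of $(Y^{(0)},\psi_0+\Delta)$.

Both $B_0$ and $B_1+L$ have rank at most $r$. So for $i=0,1$, the point $\psi_i$ lies within $2t$ of ${\cal C}(Y^{(i)})$ with probability at least $0.9$. Consequently both $\psi_0$ and $\psi_0+\Delta$ lie within $2t$ of ${\cal C}(Y^{(0)})$ with probability at least $0.8-1/16-0.39>1/3$. This gives $\ell\ge(\Delta-4t)/3$, and so $\Delta\le3\ell+4t\le11\ell$. \hfill$\square$

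\subsection{Proof of the upper bound in Section \ref{upper.section}}

{\bf Proof of Theorem \ref{upper}.} Let ${\cal A}$ be the linear map to be estimated.

{\it Step 1: reduction to two posterior draws.} Draw $(B,\sigma_0)$ from a finitely supported prior on the parameter set and generate $Y$. Given $Y$, draw $(B',\sigma_0')$ independently from the posterior. Put $D:=B'-B$. The Bayes risk for squared loss is $\frac12\EE\|{\cal A}D\|_2^2$.

Suppose that this is at most $R^2$ for all such priors. We claim that one estimator has risk at most $R^2$ on the whole parameter set. Take increasing finite parameter sets that contain $(0,1)$ and have dense union. On the $j$-th set, the vectors that dominate some risk vector form a convex set. By separation, there is an estimator $\hat\psi_j$ with risk at most $R^2+1/j$ on that set. The sequence $\hat\psi_j$ is bounded in $L^2({\cal N}_n(0,I))$. By weak compactness and Mazur's lemma, some convex combinations of its tails converge almost everywhere. Convexity and Fatou's lemma show that the limit has risk at most $R^2$ on the dense union. The densities are continuous in the parameter, so Fatou's lemma extends this to all parameters.

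The ball of radius $\sqrt{20}\,R$ around this estimator is honest by Markov's inequality. It remains to bound $\EE\|{\cal A}D\|_2^2$.

The triple $(B',\sigma_0',Y)$ has the same law as $(B,\sigma_0,Y)$. Hence $\epsilon':=(Y-XB')/\sigma_0'$ is standard normal, and $XD=\sigma_0\epsilon-\sigma_0'\epsilon'$. Thus $\rank D\le2r$ and
\begin{equation}\label{subgauss}
\|z^TXD\|_{L^p}\le2\sqrt p\,\|z\|_2\qquad\text{for all }z\in\R^n,\ p\ge2.
\end{equation}
These are the only properties of $D$ that we need, apart from its boundedness. Define
\[
m(p):=\sup_{\|Z\|_F\le1}\|\ip ZD\|_{L^p},\qquad
\Gamma:=\frac{400\,r\sqrt{\kappa l_d}}{\phi},\qquad
\mu:=\sup_{p\ge2}\frac{m(p)}{\sqrt{p+\Gamma^2}}.
\]
Then $\mu<\infty$, since $D$ takes finitely many values. Also $\Gamma^2\ge r$, since $\phi^2\le\kappa$. We will show that $\mu\le4/\phi$.

{\it Step 2: one block.} Let $W$ have rank at most $k\le d$. Write $W=UW'V^T$, where $U$ and $V$ have $k$ orthonormal columns. The matrix $D':=U^TDV$ has rank at most $2r$, so $|\ip WD|\le\|W\|_{(2r)}\|D'\|_F$.

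By \cite[Lemma 3.1]{CP}, the set of $k\times k$ matrices with rank at most $2r$ and unit Frobenius norm contains a $1$-net of itself with at most $9^{(2k+1)2r}\le e^{14rk}$ elements. Two unit vectors at distance at most one have inner product at least $1/2$. Hence $\|D'\|_F\le2\max_Z\ip{UZV^T}D$, with $Z$ ranging over the net. For $p':=p+14rk$, the $L^{p'}$-norm of this maximum is at most $e\,m(p')$. Therefore
\begin{equation}\label{block}
\|\ip WD\|_{L^p}\le6\mu\,\|W\|_{(2r)}\sqrt{p+\Gamma^2+14rk}.
\end{equation}
The bound then holds for $k>d$ as well.

{\it Step 3: general $W$.} Put $u:=p+\Gamma^2$ and $k_0:=\lceil u/r\rceil$, so that $u\le rk_0\le2u$. Split $W$ into its top $k_0$ singular components and the blocks with indices in $(k,2k]$, for $k=2^lk_0$ and $l\ge0$. By (\ref{block}), the top part contributes at most $6\sqrt{29}\,\mu\sqrt u\,\|W\|_{(2r)}$. The block $(k,2k]$ has rank at most $k$ and contributes at most $6\mu\sqrt{2r}\,s_k(W)\sqrt{15rk}$. Summing with (\ref{shell}) gives
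\begin{equation}\label{general}
\|\ip WD\|_{L^p}\le33\mu\Bigl(\sqrt{p+\Gamma^2}\,\|W\|_{(2r)}+r\sqrt{2l_d}\,\|W\|_F\Bigr).
\end{equation}

{\it Step 4: closing the loop.} By the definition of $\phi$, every matrix $H$ satisfies
\[
\|H\|_F\le\frac{\|XH\|_2}{\phi}+\frac{\|H\|_*}{200\sqrt r}.
\]
This is a robust null space property in the sense of \cite{KKRT}, and we use its dual form. The right-hand side is the support function of the compact convex set
\[
\bigl\{X^*z+W:\ \|z\|_2\le1/\phi,\ \|W\|_\op\le1/(200\sqrt r)\bigr\}.
\]
So this set contains the Frobenius unit ball. Write any $Z$ with $\|Z\|_F\le1$ as $X^*z+W$ in this way. Then $\|W\|_{(2r)}\le\sqrt2/200$ and $\|W\|_F\le1+\sqrt\kappa/\phi\le2\sqrt\kappa/\phi$. By (\ref{subgauss}) and (\ref{general}),
\[
m(p)\le\frac{2\sqrt p}{\phi}+\frac{33\sqrt2}{200}\,\mu\Bigl(\sqrt{p+\Gamma^2}+\Gamma\Bigr)\le\Bigl(\frac2\phi+\frac\mu2\Bigr)\sqrt{p+\Gamma^2}.
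\]
Hence $\mu\le2/\phi+\mu/2$, that is, $\mu\le4/\phi$.

{\it Step 5: conclusion.} For (i), write $\ip AD=z^TXD+\ip WD$. Apply (\ref{subgauss}) and (\ref{general}) with $p=2$, and use $\|W\|_{(2r)}\le\sqrt2\|W\|_{(r)}$. For (ii), take a $1/2$-net of the unit sphere of $\R^J$ with at most $5^q$ elements. Then $\|D_J\|_2$ is at most twice the maximum of $\ip ZD$ over the net. Its $L^2$-norm is therefore at most $2\sqrt5\,m(2q)\le(8\sqrt5/\phi)\sqrt{2q+\Gamma^2}$. \hfill$\square$

\subsection{Proofs of the results in Section \ref{examples.section}}\label{examples.proofs}

{\bf Proof of Corollary \ref{entries}.} Write $E=E_{jk}$ and $h=h_{jk}$. If $h=1$ the lower bound is trivial. If $h=0$ then $XE=0$ and $\ell(E)=\infty$. Otherwise, note that $\ip E{E_\perp}=\|E_\perp\|_F^2=1-h$, so that $\|E_\perp-(1-h)E\|_F^2=h(1-h)$. Apply Theorem \ref{lower} with
\[
L=t(1-h)E,\qquad F=tE_\perp-L,\qquad t=\gamma/\sqrt{h(1-h)}.
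\]
This gives the first bound. The leverages sum to at most $n$, so at least half of them are at most $2n/(d_1d_2)\le1/2$. This gives the second bound.

For a regular design, $\kappa_-h\le\|XE\|_2^2\le\kappa h$ shows that $\kappa h\asymp1$ and $h\le K^3/\kappa$. Moreover $v(E)\asymp\sqrt{h/\kappa}\asymp h$ and $1-h\le\|E_\perp\|_{(r)}\le\|E_\perp\|_F=\sqrt{1-h}$. The last claim follows by treating $h\le1/2$ and $h>1/2$ separately. \hfill$\square$

{\bf Proof of Corollary \ref{groups}.} The upper bound is Theorem \ref{upper}(ii). For the first lower bound, project the confidence set on an entry with $h\le1/2$. Then use Corollary \ref{entries} with $N=\lceil\log d\rceil$, together with $\kappa h\asymp1$.

For the last claim, put the prior ${\cal N}_q(0,K^{-2}I)$ on the matrices supported in $J$, and let $\sigma_0=1$. These matrices have rank at most $r$. Since $\Lambda_r\le K$, the posterior is normal with covariance at least $I/(2K^2)$. An honest set has posterior mass at least $1/2$ with probability at least $0.9$. By Anderson's inequality, a set of diameter $\Delta$ has posterior mass at most $\PP(\chi_q^2\le2K^2\Delta^2)$. The median of $\chi_q^2$ is at least $q/3$, so on this event $\Delta^2\ge q/(6K^2)$. \hfill$\square$

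{\bf Proof of Corollary \ref{ridge}.} Let $G:=(\hat\Sigma+r^{-2}I)^{-1}A$, so that $\|XG\|_2^2+r^{-2}\|G\|_F^2=\ip AG$. In Theorem \ref{upper} take $z=XG$, for which $W=r^{-2}G$. In Theorem \ref{lower} take $L=0$ and $F=\min(1,\gamma/r)\,G/\ip AG^{1/2}$, and note that $\Lambda_1\le\sqrt K$. \hfill$\square$

{\bf Proof of Theorem \ref{gauss}.} We return to the original scale. If $C_0$ is large, the following three statements hold together with probability at least $0.95$.

(a) We have $\frac12\|H\|_F^2\le\|XH\|_n^2\le\frac32\|H\|_F^2$ for all $H$ of rank at most $k:=10^6r$. This is \cite[Theorem 2.3]{CP}, which gives it with probability at least $1-Ce^{-cn}$ when $n\ge Ck(d_1+d_2)$.

(b) The $n$ singular values of $X$ lie within $1.5\sqrt n$ of $\sqrt{d_1d_2}$. By \cite[Theorem II.13]{DS}, this fails with probability at most $2e^{-n/8}$.

(c) We have $\|PA\|_F^2\le2n\|A\|_F^2/(d_1d_2)$. By rotation invariance, $\|PA\|_F^2/\|A\|_F^2$ has a beta law with mean $n/(d_1d_2)$ and variance at most $2n/(d_1d_2)^2$. So this fails with probability at most $2/n$.

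Let $\|H\|_F=1$ and $\|H\|_*\le200\sqrt r$, and split $H$ into consecutive blocks of $k$ singular components. The Frobenius norms of all blocks but the first sum to at most $\|H\|_*/\sqrt k\le1/5$. So (a) gives $\phi\ge\frac45\sqrt{1/2}-\frac15\sqrt{3/2}>\frac14$. By (b), the design is then $49$-regular with $\kappa\asymp d_1d_2/n$. By (c),
\[
v(A)\le C\|A\|_F,\qquad\|A_\perp\|_F\asymp\|A\|_F,\qquad\sqrt\kappa\,\bigl|\|A\|_{(r)}-\|A_\perp\|_{(r)}\bigr|\le C\|A\|_F.
\]
Hence $\rho(A)\asymp\rho_{\rm G}(A)$. Theorem \ref{main} now gives the upper bound, and also the lower bound when $r\ge2\lceil\log d\rceil^2$.

Now let $2\le r<2\lceil\log d\rceil^2$. We have $\|A\|_F^2\le(1+\log d)\max_jjs_j^2(A)$ and $\|A\|_{(r)}\le\sqrt r\,s_1(A)$. So it suffices to show that, with probability at least $0.95$,
\begin{equation}\label{smallrank}
\ell(A)\ge c\sigma\max\Bigl\{\max_j\sqrt{j/n}\;s_j(A),\ \sqrt{d_1d_2}\,s_1(A)/n\Bigr\}.
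\end{equation}
For this we adapt the mixtures of \cite{CN,CG}. Let $(u_i)$ and $(v_i)$ be complete bases of singular vectors of $A$, and let $c_1>0$ be a small constant. Let ${\cal Q}$ be the law of $(X,Y)$ under the Gaussian design with $B^0=0$ and $\sigma_0=\sigma$.

{\it First mixture.} Let $j$ maximize $\sqrt j\,s_j(A)$, let $w$ be uniform on the unit sphere of $\R^j$, and put $t^2=c_1j/n$. Set $G=t(\sum_{i\le j}w_iu_i)(\sum_{i\le j}w_iv_i)^T$. Keep the design standard normal, and take $B^0=\sigma G$ and $\sigma_0^2=\sigma^2(1-t^2)$. Then $\ip A{B^0}\ge\sigma ts_j(A)$.

{\it Second mixture.} Let $u$ be a uniform unit vector in the span of the $u_i$ with $i$ even. Independently, let $v$ be a uniform unit vector in the span of the $v_i$ with $i\ge3$ odd. These spans have dimensions $m_1\ge d_1/4$ and $m_2\ge d_2/4$. Put $t^2=c_1\sqrt{m_1m_2}/n$, $G=tuv^T$ and $Z=u_1v_1^T$. Let $X_i=W_i+\zeta_iZ$, where $W_i$ is standard normal on the orthogonal complement of $Z$ and $\zeta_i=\ip G{W_i}+\sqrt{1-t^2}\,\eta_i$, with independent standard normal $\eta_i$. Take $B^0=\sigma(G-t^2Z)$ and $\sigma_0^2=\sigma^2(1-t^2+t^4)$. Then $B^0$ has rank two and $|\ip A{B^0}|=\sigma t^2s_1(A)$.

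In both cases, given $G$, one observation is a jointly normal pair of standard normal vectors with cross-covariance $Ge^T$, where $e$ is a fixed vector with $\|e\|_2^2\le2$. In the first mixture the pair is $X_i$ and $Y_i/\sigma$, with $e=1$. In the second it is $W_i$ and $(\zeta_i,Y_i/\sigma)$, with $e=(1,1-t^2)$. Let ${\cal P}$ be the mixture law of $(X,Y)$ and $G'$ an independent copy of $G$. The Gaussian integral gives
\[
1+\chi^2({\cal P},{\cal Q})=\EE\bigl(1-\|e\|_2^2\ip G{G'}\bigr)^{-n}\le\EE\exp\bigl(4n|\ip G{G'}|\bigr).
\]
The exponent is $4c_1j(w^Tw')^2$ in the first case. In the second it is at most $2c_1\{m_1(u^Tu')^2+m_2(v^Tv')^2\}$. Each of $j(w^Tw')^2$, $m_1(u^Tu')^2$ and $m_2(v^Tv')^2$ has moments bounded by those of $\chi^2_1$. So the right-hand side is at most $(1-8c_1)^{-1/2}$. We choose $c_1$ so small that $\TV({\cal P},{\cal Q})\le1/320$.

The average over the standard normal design of $\TV({\cal P}_{Y|X},{\cal N}_n(0,\sigma^2I))$ is at most $2\,\TV({\cal P},{\cal Q})$. Hence this distance is at most $1/4$ for both mixtures, with probability at least $0.95$. Fix such a design. Then ${\cal P}_{Y|X}$ is a mixture of laws from the model, all with $|\ip A{B^0}|\ge\Delta$. Here $\Delta$ is $\sigma ts_j(A)$ for the first mixture and $\sigma t^2s_1(A)$ for the second. Under $B^0=0$ and $\sigma_0=\sigma$, an honest set therefore contains both $0$ and a point of modulus at least $\Delta$ with probability at least $0.65$. This proves (\ref{smallrank}). \hfill$\square$

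\subsection{Proof of the result in Section \ref{estimator.section}}

{\bf Proof of Theorem \ref{explicit}.} Let $M$ have rank at most $r$, let $H$ be arbitrary, and put $\Delta:=[M+H]_r-M$. From $\|\Delta-H\|_F\le\|H\|_F$ we get $\|\Delta\|_F^2\le2\ip\Delta H$. Since $\rank\Delta\le2r$, this gives $\|\Delta\|_F\le2\|H\|_{(2r)}$.

We apply this with $M=U_l^TB^0V_l$ and $H=U_l^T(\tilde B-B^0)V_l$, where
\[
\tilde B-B^0=\sigma_0X^*\epsilon+(I-\hat\Sigma)(\hat B-B^0).
\]
We have $\ip W{B^0}=\sum_l\ip{U_l^TWV_l}{U_l^TB^0V_l}$, and therefore
\[
|\hat\psi-\ip A{B^0}|\le|z^T\epsilon|+2\sum_l\|U_l^TWV_l\|_{(2r)}\Bigl(\sqrt{2r}\,\|U_l^T(X^*\epsilon)V_l\|_\op+\delta\|\hat B-B^0\|_F\Bigr).
\]
There are at most $l_d$ blocks, so the terms with $\delta$ give the stated remainder. Let $\zeta$ be the sum of the other terms.

An operator norm is at most twice the maximum of the bilinear form over $1/4$-nets of the two spheres. Here each net has at most $9^{2^l}$ points, and each value of the form is normal with variance at most $\Lambda_1^2$. Hence $\EE\|U_l^T(X^*\epsilon)V_l\|_\op\le6\Lambda_12^{l/2}$. Also $\|U_l^TWV_l\|_{(2r)}\le\sqrt{2r}\,s_{2^l}(W)$. By (\ref{shell}), $\EE\zeta\le\|z\|_2+24\Lambda_1r\sqrt{2l_d}\,\|W\|_F$. \hfill$\square$

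\end{document}
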